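# Subgradient sampling on tame functions: descent, rates and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a descent inequality for the unmodified stochastic subgradient method on every Lipschitz function definable in an o-minimal structure. The total error after $K$ steps of size $\gamma$ is $\gamma K^{o(1)}$. It follows that the method finds $(\delta,\epsilon)$-Goldstein stationary points in $(\delta^{-1}\epsilon^{-3})^{1+o(1)}$ steps, with exponents independent of the dimension. It also follows that bounded iterates converge almost surely to a single critical point for steps $k^{-a}$, $1/2<a\le1$. For the integral of a definable integrand against an arbitrary probability measure, we prove convergence to the critical set without any Sard-type assumption.

## 1. Introduction

Let $f(x)=\int\varphi(\omega,x)\,d\mu(\omega)$, where $\varphi$ is nonsmooth and nonconvex. Correa, Hantoute and Pérez-Aros [5] bound the subdifferentials of $f$ by integrals of subdifferentials of $\varphi$. Their rules extend Clarke's inclusion for Lipschitz integrands,
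$$\partial f(x)\subset\int\partial_x\varphi(\omega,x)\,d\mu(\omega),\tag{1}$$
where $\partial$ is the Clarke subdifferential. Such rules matter in stochastic optimization because the right-hand side can be sampled. We study what happens when one follows the samples: whether $f$ decreases, how fast, and whether the process converges.

### Setting

Fix an o-minimal expansion of the real field [10]. "Definable" refers to this structure; semialgebraic objects are always definable.

A **tame pair** $(f,D)$ consists of a definable locally Lipschitz $f:\mathbb R^d\to\mathbb R$ and a definable conservative field $D$ for $f$ with convex values [3]. Thus $D$ is nonempty-valued, locally bounded and has closed graph. Moreover, $\mathbb R^d$ has a finite partition into definable $C^1$ manifolds $M$, called strata, such that $f|_M$ is $C^1$ and
$$\langle v,z\rangle=d(f|_M)(x)\,z\qquad(x\in M,\ z\in T_xM,\ v\in D(x)).\tag{2}$$

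Examples are $D=\partial f$ [1] and the convexified backpropagation field of a definable network [3]. The right-hand side of (1) is an example when $\varphi$ is definable and $\mu$ has finite support. It is also one when $\varphi$ and the density of $\mu$ are globally subanalytic and the local Lipschitz constants are integrable [2]. That case uses the structure $\mathbb R_{\rm an,exp}$, which is not polynomially bounded.

We study the recursion
$$x_{k+1}=x_k-\gamma_k(v_k+\xi_k),\qquad v_k\in D(x_k).\tag{3}$$
The steps $\gamma_k>0$ are deterministic. For a filtration $(\mathcal F_k)$, the vectors $x_k,v_k$ are $\mathcal F_k$-measurable and $\xi_k$ is $\mathcal F_{k+1}$-measurable. For a closed set $\mathcal X$ and $G>0$ we use the following condition.

> **(N)** $f$ is $G$-Lipschitz on $\mathcal X$. On the event $\{x_k\in\mathcal X\}$, we have $|v_k|\le G$ and $\mathbb E[e^{\langle w,\xi_k\rangle}\mid\mathcal F_k]\le e^{G^2|w|^2/2}$ for all $w$.

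By Hoeffding's lemma, this covers sampled subgradients bounded by $G$. Put $t_k=\sum_{i<k}\gamma_i$ and, for $k<l$,
$$\mathcal E(k,l)=f(x_l)-f(x_k)+\frac{|x_l-x_k|^2}{2(t_l-t_k)}.$$
By Cauchy–Schwarz, $\mathcal E(k,m)\le\mathcal E(k,l)+\mathcal E(l,m)$.

A point $x$ is *critical* if $0\in D(x)$. It is *$(\delta,\epsilon)$-stationary* if $\operatorname{dist}(0,\operatorname{conv}D(\bar B(x,\delta)))\le\epsilon$. For $D=\partial f$ this is Goldstein stationarity. By (2), $D=\partial f$ almost everywhere, so one may take $D=\partial f$ whenever the iterates have densities.

### Previous results

**Accumulation points.** For tame pairs, the values along bounded sequences converge and the accumulation points are critical. This is due to Davis, Drusvyatskiy, Kakade and Lee [8] and Bolte and Pauwels [3].

**Rates.** Davis and Drusvyatskiy [7] obtained the rate $K^{-1/4}$ for weakly convex functions. Chzhen and Schechtman [4] obtained the first rate for general semialgebraic functions. They treat the deterministic method in polynomially bounded structures. They bound the mean squared gradient along nearby strata by $O(K^{-2/(3R+8)})$, where $R$ can be as large as $d$. For general Lipschitz functions, specially designed algorithms find Goldstein stationary points (Zhang et al. [22]). The minimax rate is $\delta^{-1}\epsilon^{-3}$ (Cutkosky, Mehta and Orabona [6]).

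**Convergence of the iterates.** This was conjectured in [3, Remark 12]. Lai and Song [14] proved it for the deterministic method with steps of order $1/k$ in polynomially bounded structures; see also [4]. Kong [12] gave a stochastic counterexample with $\sum\gamma_k^2=\infty$, leaving square-summable steps open. For smooth Łojasiewicz functions and steps $k^{-a}$, the theorems of [9, 16] cover $a>2/3$.

**General measures.** For arbitrary $\mu$, Bolte, Le and Pauwels [2] proved criticality only of *essential* accumulation points. To treat all accumulation points and get convergence of $f(x_k)$, they use a Sard property, which they derive from a semialgebraic or subanalytic density.

### New results

**Theorem 1 (descent inequality).** *Let $(f,D)$ be a tame pair and $\kappa\in(0,1)$. There is $C=C(f,D,\kappa)$ with the following property. Assume (N), and let $\gamma/2\le\gamma_k\le\gamma$ for $k<K$. Then, with probability at least $1-p$,*
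$$f(x_l)+\frac{|x_l-x_k|^2}{2(t_l-t_k)}\le f(x_k)+C\,G^2\gamma\,(l-k)^\kappa\log\frac{2K}{p}$$
*for all $0\le k<l\le K$ such that $x_k,\dots,x_l\in\mathcal X$.*

**Theorem 2 (rate).** *Let $(f,D)$ be a tame pair and $\kappa\in(0,1)$. There is $c=c(f,D,\kappa)>0$ with the following property. Assume (N) with $\mathcal X=\mathbb R^d$, and let $\Delta_0\ge\max\{f(x_0)-\inf f,\ \delta\epsilon\}$ be a constant. Use a constant step*
$$\gamma\le\frac{c\,\delta\epsilon}{G^2K^\kappa\log(2K/p)}.$$
*Then, with probability at least $1-p$, all but at most $39\Delta_0/(\gamma\epsilon^2)$ of the iterates $x_0,\dots,x_{K-1}$ are $(\delta,\epsilon)$-stationary.*

Hence, for $\epsilon\le G$ and any $\kappa'>0$, a horizon
$$K=O\Big(\big(G^2\Delta_0\,\delta^{-1}\epsilon^{-3}\big)^{1+\kappa'}\Big)$$
makes 99% of the iterates stationary with probability 0.99. The usual step $\gamma=K^{-1/2}$ gives $\delta=\epsilon=K^{-1/4+\kappa}$. Up to an arbitrarily small loss, these are the exponents of [6] and [7].

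**Theorem 3 (convergence of the iterates).** *Let $(f,D)$ be a tame pair, and assume (N) on every closed ball, with $G$ depending on the ball. Let the steps be nonincreasing, with $\sum\gamma_k=\infty$ and $\sum\gamma_k^q<\infty$ for some $q<2$. Then, almost surely on $\{\sup_k|x_k|<\infty\}$, the sequence $x_k$ converges to a critical point.*

The threshold $2$ is sharp: the steps in Kong's counterexample satisfy $\sum\gamma_k^q<\infty$ for every $q>2$. Definability cannot be weakened to Whitney stratifiability together with the Łojasiewicz inequality [17].

For arbitrary $\mu$, the integral $f$ need not be definable. A separate argument treats this case.

**Theorem 4 (arbitrary measures).** *There is $q_d>1$, depending only on $d$, with the following property. Let $\varphi:\Xi\times\mathbb R^d\to\mathbb R$ be definable, and Lipschitz in $x$ on each ball, uniformly in $\omega\in\Xi$. Let $g(\omega,x)\in\partial_x\varphi(\omega,x)$ be a definable selection. Let $\mu$ be any Borel probability measure on $\Xi$ for which $\varphi(\cdot,0)$ is integrable, and put $f=\int\varphi\,d\mu$. Consider*
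$$x_{k+1}=x_k-\gamma_kg(\omega_k,x_k)$$
*with $x_0$ fixed and independent samples $\omega_k\sim\mu$. Let the steps be nonincreasing, with $\sum\gamma_k=\infty$ and $\sum\gamma_k^{q_d}<\infty$; for example, $\gamma_k=1/(k+1)$.*

*Then, almost surely on $\{\sup_k|x_k|<\infty\}$, the values $f(x_k)$ converge, and every accumulation point $\bar x$ satisfies $0\in\int\partial_x\varphi(\omega,\bar x)\,d\mu(\omega)$.*

**Limitations.** The constant in Theorem 1 comes from compactness and is not explicit. The exponents in Theorem 2 are dimension-free, but its constant depends on $(f,D)$, unlike that of [6]. The endpoint $q=2$ in Theorem 3 remains open. Theorem 4 does not assert convergence of the iterates.

**Method.** We zoom in on a worst violation of the descent inequality, in a scaling where the noise vanishes but the Lipschitz constant may blow up. We test the recursion against Hölder vector fields adapted to $f$, and show that the limit path must descend. These fields replace the Lipschitz stratifications of Mostowski and Parusiński used in [4, 14], which can fail to exist in general o-minimal structures.

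## 2. Tools

We use cell decomposition, definable choice, monotonicity and definable triviality, all uniformly in parameters [10]. A $C^1$ cell in $\mathbb R^{d+1}$ lies over a $C^1$ cell in $\mathbb R^d$. It is either the graph of a $C^1$ function or a band between two such functions, which may be infinite. We write $[Z]_\alpha$ for the $\alpha$-Hölder seminorm.

**(V)** If $\psi:[0,1]\to\mathbb R^m$ is bounded and belongs to a definable family, then $\int_0^1|\dot\psi|\le C\sup|\psi|$, where $C$ depends only on the family. Indeed, each coordinate is $C^1$ and monotone on boundedly many intervals.

**(H)** A Hausdorff limit of a sequence of uniformly bounded compact sets from one definable family is definable (Marker–Steinhorn; see [15]).

**(FS)** Let $0<\alpha<1$ and $E\subset\mathbb R^d$. For $y\in E$, let $\mathcal C(y)$ be a nonempty compact convex subset of a fixed closed ball $B_0\subset\mathbb R^d$. Suppose that on every set of at most $2^d$ points of $E$ there is a selection with $[\,\cdot\,]_\alpha\le H$. Then there is $Z:\mathbb R^d\to B_0$ with $Z(y)\in\mathcal C(y)$ on $E$ and $[Z]_\alpha\le C_dH$.

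On $E$, this is the Fefferman–Shvartsman finiteness principle [11, Theorem 1.1] for the metric $|y-y'|^\alpha$. One then extends each coordinate by McShane's formula and projects onto $B_0$.

**(A)** Assume (N) and $\gamma_i\le\gamma$. If $Z_i$ is $\mathcal F_i$-measurable and $|Z_i|\le b$, Azuma's inequality gives
$$\mathbb P\Big(\Big|\sum_{i=k}^{l-1}\gamma_i\langle Z_i,\xi_i\rangle1_{\{x_i\in\mathcal X\}}\Big|>bG\sqrt{2\gamma(t_l-t_k)s}\Big)\le2e^{-s}.$$

Given $\kappa\in(0,1)$, fix a rational $\alpha\in(0,1)$ with
$$(1+\kappa)(1+\alpha)>2.\tag{4}$$
The next lemma adapts Young's argument [21] to a one-sided hypothesis.

**Lemma 5.** *Let $s_0<\dots<s_N$ have increments in $[h/2,h]$, and put $T=s_N-s_0$. Suppose $y_j\in\mathbb R^d$, $F_j\in\mathbb R$ and $A\ge0$ satisfy*
$$F_j-F_i+\frac{|y_j-y_i|^2}{2(s_j-s_i)}\le A(s_j-s_i)^\kappa\qquad(i<j).\tag{5}$$
*Put $\sigma^2=T(|F_N-F_0|+AT^\kappa)$. Then $\max_j|y_j-y_0|\le2\sigma$, and every $Z:\mathbb R^d\to\mathbb R^d$ satisfies*
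$$\Big|\sum_{j<N}\langle Z(y_j),y_{j+1}-y_j\rangle-\langle Z(y_0),y_N-y_0\rangle\Big|\le C_{\kappa,\alpha}[Z]_\alpha\,\sigma^{1+\alpha}.$$

*Proof.* The first claim follows from (5) on $[0,j]$ and from $F_j\ge F_N-AT^\kappa$.

For the second, bisect the index interval repeatedly, keeping intervals of length one. For $m\le\lceil\log_2N\rceil$, generation $m$ is a partition into at most $2^m$ intervals $J$, each of duration $|J|\le4T2^{-m}$. By (5),
$$|\Delta_Jy|^2\le2|J|\,(A|J|^\kappa-\Delta_JF).$$
The bracket is nonnegative and the increments of $F$ telescope. Hence $\sum_J|\Delta_Jy|^2\le32\sigma^22^{-\kappa m}$.

Splitting $[i,j]$ at $i'$ changes the Riemann sum by $\langle Z(y_{i'})-Z(y_i),y_j-y_{i'}\rangle$. So passing to generation $m$ changes it by at most
$$[Z]_\alpha\sum_J|\Delta_Jy|^{1+\alpha}\le[Z]_\alpha\,2^{m(1-\alpha)/2}\big(32\sigma^22^{-\kappa m}\big)^{(1+\alpha)/2}.$$
By (4), these bounds form a convergent geometric series. ∎

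## 3. Hölder test fields

We identify a linear subspace with its orthogonal projector. The next lemma is a form of the classical fact that limits of conormal spaces are isotropic; see [18] for a related statement about gradients.

**Lemma 6.** *Let $W_n\subset\mathbb R^e\times\mathbb R^{e'}$ be uniformly bounded $C^1$ manifolds from one definable family, and let $\pi$ be the projection onto $\mathbb R^e$. Suppose the closures of $\{(w,T_wW_n):w\in W_n\}$ converge to $\mathcal W$ in the Hausdorff metric. For a definable $C^1$ manifold $S\subset\mathbb R^e$, put*
$$S^*=\{P\in S:\ \text{some }(w,L)\in\mathcal W\text{ has }\pi w=P\text{ and }T_PS\not\subset\pi L\}.$$
*Then $S^*$ is definable and $\dim S^*<\dim S$.*

*Proof.* Definability follows from (H). Suppose $\dim S^*=\dim S$. On a relatively open subset of $S$ we can then choose definable $C^1$ maps $w(P),L(P),\nu(P)$ such that
$$(w,L)\in\mathcal W,\qquad\pi w=P,\qquad\nu\perp\pi L,\qquad\nu\not\perp T_PS.$$
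Restrict them to a definable $C^1$ arc $P(t)$, $t\in[0,1]$, on which $\langle\nu,\dot P\rangle>0$. Then $\dot w(t)\notin L(t)$ for every $t$.

By definable choice, there are $\varepsilon_n\to0$ and maps $w_n:[0,1]\to W_n$ from one definable family with
$$|w_n(t)-w(t)|+\|T_{w_n(t)}W_n-L(t)\|\le\varepsilon_n.$$
Off a finite set, $\dot w_n\in T_{w_n}W_n$. Thus $\operatorname{dist}(\dot w,L)\le|\dot w-\dot w_n|+\varepsilon_n|\dot w|$. Applying (V) to $w_n-w$ gives $\int_0^1\operatorname{dist}(\dot w,L)\,dt=O(\varepsilon_n)$. This is a contradiction. ∎

A *rescaling* of $(f,D)$ is a pair
$$y\mapsto\frac{f(c+\rho y)-\lambda}{\eta},\qquad y\mapsto\frac\rho\eta\,D(c+\rho y),$$
with $c\in\mathbb R^d$, $\lambda\in\mathbb R$ and $\rho,\eta>0$. Rescalings are tame pairs, and they and their strata form definable families. Rescaling preserves the form of (3), with time divided by $\rho^2/\eta$, and it divides $\mathcal E$ by $\eta$.

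A *specification* is a tuple $\mathfrak s=(U,u,\zeta,\theta,H)$, where $U\subset\mathbb R^{d+1}$ is an open ball, $(u,\zeta)\in\mathbb R^d\times\mathbb R$ and $\theta,H>0$. An *$\mathfrak s$-field* for a pair $(\tilde f,\tilde D)$ is a map $Z:\mathbb R^d\to\bar B(u,\theta)$ such that $[Z]_\alpha\le H$ and
$$|\langle Z(y),v\rangle-\zeta|\le\theta\quad\text{whenever }(y,\tilde f(y))\in U,\ v\in\tilde D(y).$$

**Proposition 7.** *Let $(f_n,D_n)$ be rescalings of a tame pair, and let $B\subset\mathbb R^{d+1}$ be an open ball. After passing to a subsequence, there is a finite partition of $B$ into $C^1$ cells with the following property. For every cell $S$, every $P\in S$, every $(u,\zeta)\in T_PS$ and every $\theta>0$, there are $U\ni P$ and $H$ such that $(f_n,D_n)$ has a $(U,u,\zeta,\theta,H)$-field for all large $n$.*

No bound on the Lipschitz constants of the $f_n$ is assumed.

*Proof.* The semialgebraic map $\Theta(y)=y/|y|^\alpha$ is bounded on bounded sets. For $y\ne0$ it satisfies
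$$|d\Theta(y)z|\ge(1-\alpha)|z|/|y|^\alpha.\tag{6}$$

Fix $m\le2^d$ and an $m$-tuple of strata; there are finitely many choices. Let $W_n$ be the set of points
$$\Big((y_a,f_n(y_a))_{a\le m},\ (\Theta(y_a-y_b))_{a<b}\Big),$$
where the $y_a$ are distinct, $y_a$ lies in the $a$-th rescaled stratum, and $(y_a,f_n(y_a))\in B$. These are uniformly bounded $C^1$ manifolds from one definable family. Let $\pi$ be the projection onto $(\mathbb R^{d+1})^m$.

Pass to a subsequence along which, for each choice, either all $W_n$ are empty or the limit $\mathcal W$ of Lemma 6 exists. Apply Lemma 6, for every nonempty choice, to the diagonal copy of $B$. Remove the exceptional sets and split the remainder into $C^1$ cells. Then split the exceptional sets into $C^1$ cells and repeat on each of them. The dimension drops at every stage. We obtain a finite partition of $B$ such that
$$(\beta,\dots,\beta)\in\pi L\quad\text{whenever }P\in S,\ \beta\in T_PS,\ (w,L)\in\mathcal W,\ \pi w=(P,\dots,P).\tag{7}$$

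Fix $P$, $\beta=(u,\zeta)$ and $\theta$. Let $O_R$ be the open set of pairs $(w,L)$ such that $L$ contains a vector $\chi$ with $|\chi|<R$ and $|\pi\chi-(\beta,\dots,\beta)|<\theta$. By (7) and compactness, one $O_R$ contains the whole fibre of $\mathcal W$ over $(P,\dots,P)$.

Hence there is a ball $U$ with $P\in U\subset B$ such that, for large $n$, we have $(w,T_wW_n)\in O_R$ whenever $w\in W_n$ and $\pi w\in U^m$. Otherwise a limit of exceptions would lie in that fibre but outside $O_R$. Choose $U$ and $R$ that work for all tuples of strata.

For $y$ with $(y,f_n(y))\in U$, consider the compact convex set
$$\mathcal C_n(y)=\{z\in\bar B(u,\theta):\ |\langle z,v\rangle-\zeta|\le\theta\text{ for all }v\in D_n(y)\}.$$
Given $m\le2^d$ distinct such points, take the vector $\chi$ above and write $\pi\chi=(z_a,\zeta_a)_{a\le m}$. By (2), $\zeta_a=\langle z_a,v\rangle$ for every $v\in D_n(y_a)$. So $z_a\in\mathcal C_n(y_a)$. The other components of $\chi$ are $d\Theta(y_a-y_b)(z_a-z_b)$, so (6) gives
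$$|z_a-z_b|\le\frac R{1-\alpha}|y_a-y_b|^\alpha.$$
Now apply (FS). ∎

Call a specification *rational* if all its data are rational, including the centre and radius of $U$. For every rescaling and every rational $\mathfrak s$, fix once and for all an $\mathfrak s$-field $Z^{\mathfrak s}$ if one exists. Otherwise put $Z^{\mathfrak s}=0$.

## 4. Proof of Theorem 1

**Proposition 8.** *Let $(f_n,D_n)$ be rescalings of a tame pair, with fixed fields $Z_n^{\mathfrak s}$. For each $n$, let $0=s_0<\dots<s_N=1$ have increments in $[h_n/2,h_n]$, where $h_n\to0$. Let*
$$y_{j+1}=y_j-(s_{j+1}-s_j)v_j+e_j,\qquad v_j\in D_n(y_j),\qquad F_j=f_n(y_j).$$
*All these data depend on $n$. Assume that:*

1. *$y_0$, $F_0$ and $F_N$ are bounded in $n$;*
2. *(5) holds with $A=2$;*
3. *for every rational $\mathfrak s$, $\ \max_{k<l}\big|\sum_{j=k}^{l-1}\langle Z^{\mathfrak s}_n(y_j),e_j\rangle\big|\to0$.*

*Then $\limsup_n\,(F_N-F_0+|y_N-y_0|^2)\le0$.*

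*Proof.* Suppose not, and pass to a subsequence along which this quantity stays above a positive constant. By (5),
$$F_N-2\le F_j\le F_0+2,\qquad|y_j-y_i|^2\le C|s_j-s_i|.$$
So all points $(y_j,F_j)$ lie in a compact subset of an open ball $B$. Apply Proposition 7.

For $s\in[0,1]$, let $j_n(s)$ be the last index with $s_j\le s$. Let $(Y(s),F(s))$ be the limit of $(y_{j_n(s)},F_{j_n(s)})$ along a fixed free ultrafilter. Then $Y$ is $\frac12$-Hölder, and
$$F(t)-F(s)+\frac{|Y(t)-Y(s)|^2}{2(t-s)}\le2(t-s)^\kappa\qquad(s<t).\tag{8}$$
The function $F$ may have downward jumps.

*Step 1: choice of a time.* Put $b=2(Y(1)-Y(0))$ and
$$\Phi(s)=F(s)+\langle b,Y(s)\rangle-(|b|^2/4+\varepsilon)s.$$
For small $\varepsilon>0$ we have $\Phi(1)>\Phi(0)$. Also $\Phi(t)-\Phi(s)\le C(t-s)^{\min(\kappa,1/2)}$ for $s<t$.

For each cell, consider the set of times at which $(Y,F)$ lies in it. Only countably many points of this set are isolated from the right. Let $\mathcal N$ be the union of these countable sets.

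Choose $c\in(\Phi(0),\Phi(1))\setminus\Phi(\mathcal N)$ and put $s=\sup\{t:\Phi(t)\le c\}$. The one-sided bound on $\Phi$ gives $s<1$ and $\Phi(s)=c$. Hence $s\notin\mathcal N$.

For $t>s$, write $\tau=t-s$, $\Delta Y=Y(t)-Y(s)$ and $\Delta F=F(t)-F(s)$. Since $\Phi(t)>\Phi(s)$,
$$\Delta F>-\langle b,\Delta Y\rangle+(|b|^2/4+\varepsilon)\tau\ge-|\Delta Y|^2/\tau+\varepsilon\tau.\tag{9}$$
The first inequality and (8) give $|\Delta Y|^2/(2\tau)\le2\tau^\kappa+|b||\Delta Y|$. Therefore
$$|\Delta Y|=O(\tau^{(1+\kappa)/2}),\qquad|\Delta F|=O(\tau^\kappa).\tag{10}$$
Let $P=(Y(s),F(s))$, and let $S$ be the cell containing $P$.

*Step 2: the vector $(\Delta Y,\tau)$ is asymptotically normal to $S$.* We claim that for every $(u,\zeta)\in T_PS$,
$$\langle u,\Delta Y\rangle+\zeta\tau=o(|\Delta Y|+\tau)\qquad(\tau\downarrow0).\tag{11}$$

Fix a rational $\theta>0$. Take a specification from Proposition 7. Replace it by a rational one $\mathfrak s$, by shrinking the ball, moving $u$ and $\zeta$ by at most $\theta$, doubling $\theta$ and enlarging $H$. For large $n$, the field $Z=Z_n^{\mathfrak s}$ is then a $(U,u,\zeta,3\theta,H)$-field, with $U\ni P$ and $H$ independent of $n$.

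Put $k=j_n(s)$ and $l=j_n(t)$. For $k\le j\le l$,
$$F_l-2(s_l-s_k)^\kappa\le F_j\le F_k+2(s_l-s_k)^\kappa,\qquad|y_j-y_k|^2\le C(s_l-s_k).$$
By (10), if $\tau$ is small, all these points $(y_j,F_j)$ lie in $U$ for a set of $n$ in the ultrafilter. The recursion and hypothesis 3 then give
$$\Big|\sum_{j=k}^{l-1}\langle Z(y_j),y_{j+1}-y_j\rangle+\zeta(s_l-s_k)\Big|\le3\theta(s_l-s_k)+o_n(1).$$
Apply Lemma 5 on $[k,l]$, pass to the limit in $n$, and use (10):
$$|\langle u,\Delta Y\rangle+\zeta\tau|\le3\theta(|\Delta Y|+\tau)+CH\tau^{(1+\kappa)(1+\alpha)/2}.$$
The last term is $o(\tau)$ by (4). Since $\theta$ is arbitrary, (11) follows.

*Step 3: contradiction.* Since $s\notin\mathcal N$, we can let $t\downarrow s$ through times at which $(Y(t),F(t))\in S$.

Suppose $S$ is a band over a cell $S'$. Then $T_PS=T_{Y(s)}S'\times\mathbb R$, so $(\Delta Y,\tau)$ lies within $o(|\Delta Y|)$ of $T_PS$. This contradicts (11).

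Suppose $S$ is a graph. Then $\Delta F=O(|\Delta Y|)$, and $(\Delta Y,\Delta F)$ lies within $o(|\Delta Y|)$ of $T_PS$. By (11), its inner product with $(\Delta Y,\tau)$ satisfies
$$|\Delta Y|^2+\tau\Delta F=o\big(|\Delta Y|(|\Delta Y|+\tau)\big).$$
This gives first $|\Delta Y|=O(\tau)$, and then $|\Delta Y|^2+\tau\Delta F=o(\tau^2)$. That contradicts (9). ∎

*Proof of Theorem 1.* Rescale with $\rho=G\gamma$ and $\eta=G^2\gamma$. It then suffices to treat $G=\gamma=1$, with a constant valid for all rescalings of $(f,D)$. Put $\Lambda=\log(2K/p)$. Call $(k,l)$ *admissible* if $x_k,\dots,x_l\in\mathcal X$.

*A good event.* Enumerate the rational specifications as $\mathfrak s_1,\mathfrak s_2,\dots$. Let $b_m$ be the value of $|u|+\theta$ for $\mathfrak s_m$. For $k<l\le K$ and an integer $i\ge0$, put
$$T=t_l-t_k,\qquad\eta=2^i,\qquad\rho=\sqrt{\eta T}.$$
Round $x_k$ down to $c\in\rho\mathbb Z^d$, and round $f(x_k)$ down to $\lambda\in\eta\mathbb Z$. This defines an $\mathcal F_k$-measurable rescaling that takes countably many values. Let $Z^{\mathfrak s_m}$ be its fixed fields, and put $y_j=(x_j-c)/\rho$.

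By (A) and a union bound, the following hold with probability at least $1-p$, for all admissible $(k,l)$, all $i,m$, and all $k\le k'<l'\le l$:
$$\Big|\sum_{j=k}^{l-1}\gamma_j\xi_j\Big|\le C_d\sqrt{T\Lambda},\tag{12}$$
$$\Big|\sum_{j=k'}^{l'-1}\gamma_j\langle Z^{\mathfrak s_m}(y_j),\xi_j\rangle\Big|\le b_m\sqrt{2T(4\Lambda+i+m)}.\tag{13}$$

*A worst interval.* Call an admissible pair *bad* if $\mathcal E(k,l)>0$. Define its size by
$$\mathcal S(k,l)=|f(x_l)-f(x_k)|+|x_l-x_k|^2/T\ \ge\ \mathcal E(k,l).$$
We claim that on the good event every bad pair satisfies $\mathcal S\le C\Lambda T^\kappa$. Since $T\le l-k$, this proves the theorem.

If no such $C$ exists, there is a sequence of instances, with outcomes in their good events, along which $\max_{\rm bad}\mathcal S/(\Lambda T^\kappa)\to\infty$. In each instance choose a maximizing pair, and choose $\eta=2^i$ with $\eta\le\mathcal S<2\eta$.

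Since $T\ge1/2$, we have $\eta/\Lambda\to\infty$. By (12) and (N), $\mathcal S\le C_d'(T+\Lambda)$. Hence $T\to\infty$.

Apply the rescaling attached to $(k,l,i)$. Time becomes $[0,1]$, with $h_n=1/T\to0$. We check the hypotheses of Proposition 8.

1. The endpoint bounds follow from the rounding and from $\mathcal S<2\eta$.
2. A subinterval of duration $T'$ either has $\mathcal E\le0$ or is bad. If it is bad, maximality gives $\mathcal E\le2\eta(T'/T)^\kappa$.
3. We have $e_j=-\gamma_j\xi_j/\rho$. By (13), the sums for $\mathfrak s_m$ are at most $b_m\sqrt{2(4\Lambda+i+m)/2^i}$, which tends to $0$.

Along a subsequence, the total increments $y_N-y_0$ and $F_N-F_0$ converge to some $y$ and $F$. By Proposition 8, badness and the choice of $\eta$,
$$F+|y|^2\le0,\qquad F+\tfrac12|y|^2\ge0,\qquad|F|+|y|^2\ge1.$$
The first two inequalities force $y=0$ and $F=0$, which contradicts the third. ∎

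## 5. Proof of Theorem 2

Put $\eta=\delta\epsilon/24$. If $c$ is small enough, Theorem 1 and (A) show that, with probability at least $1-p$,
$$\mathcal E(k,l)\le\eta,\qquad\Big|\sum_{j=k}^{l-1}\gamma\xi_j\Big|\le\sqrt{\delta\epsilon(t_l-t_k)}\qquad(k<l\le K).$$

Start an *excursion* at the first index $k<K$ where $x_k$ is not stationary. End it at the first $l$ with $|x_l-x_k|>\delta$, or at $l=K$ if there is none. Repeat from $l$. The intervals $[k,l)$ cover all nonstationary indices.

On an excursion of duration $T$, the mean of the $v_j$ has norm greater than $\epsilon$. Hence
$$|x_l-x_k|\ge\epsilon T-\sqrt{\delta\epsilon T}\ge(\epsilon T-\delta)/2,$$
so $\epsilon T\le3\max\{|x_l-x_k|,\delta\}$.

If $|x_l-x_k|>\delta$, then $Q=|x_l-x_k|^2/T$ satisfies $Q\ge\max\{8\eta,\epsilon^2T/9\}$. Over this excursion and the gap before it, $f$ decreases by at least
$$Q/2-2\eta\ge Q/4\ge\epsilon^2T/36.$$
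Such excursions therefore have total duration at most $36\Delta_0/\epsilon^2$. There is at most one other excursion, and it lasts at most $3\delta/\epsilon\le3\Delta_0/\epsilon^2$. Dividing the total duration by $\gamma$ gives the result. ∎

## 6. Proof of Theorem 3

The first lemma does not use definability.

**Lemma 9.** *Let $f$ be continuous, and let $D$ be locally bounded with closed graph and convex values. Suppose a bounded sequence satisfies (3), with $\gamma_k\to0$, $t_k\to\infty$ and $\sum\gamma_k\xi_k$ convergent. If $\limsup_k\sup_{l>k}\mathcal E(k,l)\le0$, then $f(x_k)$ converges and all accumulation points are critical.*

*Proof.* The hypothesis gives $\limsup f(x_k)\le\liminf f(x_k)$, so the values converge. It then gives $|x_l-x_k|\to0$, uniformly over $0<t_l-t_k\le2$.

Choose $l$ with $1\le t_l-t_k\le2$. By (3), the weighted mean of $v_k,\dots,v_{l-1}$ tends to $0$. Along a subsequence with $x_k\to\bar x$, its distance to $D(\bar x)$ also tends to $0$, by upper semicontinuity and convexity. ∎

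The second lemma is a Hölder version of the Kurdyka–Łojasiewicz inequality.

**Lemma 10.** *Let $(f,D)$ be a tame pair, $\mathcal X$ a closed ball and $f_*\in\mathbb R$. For all large $j$ there are fields $Z_j$ and numbers $b_j>0$ such that $\sum b_j<\infty$, $\sup|Z_j|\le b_j$, $[Z_j]_\alpha\le b_j$, and*
$$\langle Z_j(x),v\rangle\ge2^{-j}\quad\text{whenever }x\in\mathcal X,\ \ 2^{-j}\le f(x)-f_*\le3\cdot2^{-j},\ \ v\in D(x).$$

*Proof.* Assume $f_*=0$. Fix $m\le2^d$ strata $M_1,\dots,M_m$. Let $W$ be the set of points
$$\big((x_a)_a,\ (\Theta(x_a-x_b))_{a<b},\ (r_a)_a\big),\qquad r_a=f(x_a)/f(x_1).$$
Here the $x_a\in M_a$ are distinct points of a fixed open ball containing $\mathcal X$, with $f(x_a)>0$ and $r_a<4$. Then $W$ is a bounded definable $C^1$ manifold. Let $g=f(x_1)$, viewed as a function on $W$.

We follow Kurdyka [13]. If the small levels of $g$ are empty, this tuple of strata can be ignored. Otherwise let $\nu(\lambda)=\inf\{|\nabla g|:g=\lambda\}$. Near $0$, the function $\nu$ is either positive or identically zero. Choose a definable curve $w(\lambda)\in\{g=\lambda\}$ on which $|\nabla g|\le2\nu(\lambda)$ in the first case, and $|\nabla g|\le\lambda$ in the second.

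We have $1\le|\nabla g(w)|\,|w'|$, and $w$ has finite length. So the second case is impossible, and $1/\nu$ is integrable near $0$. By monotonicity, there is a positive nonincreasing integrable $\psi$ such that $|\nabla g|\ge1/\psi(g)$ for small $g$, on each of the finitely many manifolds $W$.

Put $\lambda=2^{-j}$ and $\beta_j=3\lambda\psi(\lambda)$. Then $\sum\beta_j<\infty$. Take distinct points $x_1,\dots,x_m\in\mathcal X$ with $\lambda\le f(x_a)\le3\lambda$. At the corresponding point of $W$, the tangent vector $\chi=g\nabla g/|\nabla g|^2$ satisfies $dg(\chi)=g$ and $|\chi|\le\beta_j$.

Let $z_a$ be the $x_a$-component of $\chi$. By (2), for $v\in D(x_a)$ and large $j$,
$$\langle z_a,v\rangle=d(r_ag)(\chi)=g\,(r_a+dr_a(\chi))\ge\lambda(1/3-\beta_j)\ge\lambda/4.$$
By (6), $|z_a-z_b|\le\beta_j|x_a-x_b|^\alpha/(1-\alpha)$. So the vectors $4z_a$ verify the hypothesis of (FS) for the sets
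$$\{z\in\bar B(0,4\beta_j):\langle z,v\rangle\ge\lambda\text{ for all }v\in D(x)\}.$$
Take $b_j=C\beta_j$. ∎

*Proof of Theorem 3.* Fix a closed ball $\mathcal X$ and work on the event that all iterates lie in it. Countably many balls suffice.

*Blocks.* Let $k_n=\min\{k:\gamma_k\le2^{-n}\}$, and call $[k_n,k_{n+1}]$ *block $n$*. Blocks without steps are ignored. Block $n$ has $O(2^{qn})$ steps and duration $T_n=O(2^{(q-1)n})$.

Fix $\beta\in(q-1,1)$ and $\kappa>0$ with $q\kappa<1-\beta$. Put $\eta_n=2^{-\beta n}$. Theorem 1 with $p=2^{-n}$ and the Borel–Cantelli lemma give, almost surely for large $n$,
$$\mathcal E(k,l)\le\eta_n\big((t_l-t_k)/T_n\big)^\kappa\qquad(k_n\le k<l\le k_{n+1}).\tag{14}$$
By subadditivity,
$$\mathcal E(k,l)\le C\eta_n\qquad(k_n\le k<l).\tag{15}$$

The martingale $\sum\gamma_k\xi_k1_{\{x_k\in\mathcal X\}}$ is bounded in $L^2$, so it converges. By Lemma 9, all accumulation points are critical and $f(x_k)$ tends to a critical value $f_*$.

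There are finitely many critical values. Indeed, by (2), $f$ is constant on every $C^1$ cell of critical points within a stratum. Fix the fields of Lemma 10 for each critical value. By (A) and Borel–Cantelli, almost surely for large $n$, all these fields with $j\le n$ satisfy
$$\Big|\sum_{i=k}^{l-1}\gamma_i\langle Z_j(x_i),\xi_i\rangle\Big|\le b_j\sqrt{\eta_n(t_l-t_k)}\qquad(k_n\le k<l\le k_{n+1}).\tag{16}$$

Fix such an outcome, normalize $f_*=0$, and discard finitely many blocks. By (15), $f(x_k)\ge-C\eta_n$ for $k\ge k_n$.

*Pieces.* Cut block $n$ into consecutive pieces $[k,l]$ as follows.

- If $f(x_k)\le4\eta_n$, the piece is *low* and runs to the end of the block.
- Otherwise choose $\lambda=2^{-j}$ with $\lambda<f(x_k)\le2\lambda$. The piece has *level $j$*. It ends at the first $l$ with $f(x_l)\le\lambda$, or at the end of the block.

For a piece of duration $T$, put $\sigma^2=T(|f(x_l)-f(x_k)|+\eta_n)$. By (14) and Lemma 5, the iterates of the piece stay within $2\sigma$ of $x_k$. It suffices to prove $\sum\sigma<\infty$, because then $(x_k)$ is Cauchy.

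The low pieces contribute at most $C\sum_n\sqrt{T_n\eta_n}$. This is finite because $\beta>q-1$.

On a piece of level $j$ we have $\eta_n<\lambda/2$. So $j\le n$, and $\lambda<f(x_i)\le3\lambda$ for $k\le i<l$. Also $j$ is large, since $f(x_k)\to0$. Lemma 10, (3), Lemma 5 and (16) give
$$\lambda T\le\sum_{i=k}^{l-1}\gamma_i\langle Z_j(x_i),v_i\rangle\le Cb_j(\sigma+\sigma^{1+\alpha}).\tag{17}$$

There are finitely many pieces of level $j$, with at most one in each block. Their values of $\eta_n$ therefore sum to at most $C\lambda$. On each of them,
$$|f(x_l)-f(x_k)|\le f(x_k)-f(x_l)+2\eta_n.$$
By (15), $f$ increases by at most $C\eta_n$ from the end of one such piece to the start of the next. Telescoping gives
$$\sum_{\text{level }j}\big(|f(x_l)-f(x_k)|+\eta_n\big)\le C\lambda.$$

Let $\Sigma_j$ be the sum of $\sigma$ over the pieces of level $j$. By Cauchy–Schwarz and (17),
$$\Sigma_j^2\le C\lambda\sum_{\text{level }j}T\le Cb_j(\Sigma_j+\Sigma_j^{1+\alpha}).$$
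Thus $\Sigma_j\le Cb_j(2+\Sigma_j)$, so $\Sigma_j=O(b_j)$ for large $j$. Since $\sum b_j<\infty$, the proof is complete. ∎

## 7. Proof of Theorem 4

Fix a closed ball $\mathcal X$ and work on the event that all iterates lie in it. After scaling $\varphi$ and the steps, we may assume that on $\mathcal X$ each $\varphi(\omega,\cdot)$ is $1$-Lipschitz and $|g|\le1$. Put
$$\bar g=\int g(\omega,\cdot)\,d\mu(\omega),\qquad v_k=\bar g(x_k),\qquad\xi_k=g(\omega_k,x_k)-v_k.$$

Along absolutely continuous curves, $\frac d{ds}\varphi(\omega,y(s))=\langle g(\omega,y(s)),\dot y(s)\rangle$ almost everywhere [8]. By Fubini's theorem, increments of $f$ are integrals of $\bar g$ along segments. The field $D=\int\partial_x\varphi\,d\mu$ is locally bounded, with closed graph and convex values [2].

**Lemma 11.** *There is a positive integer $a$, depending only on $d$, and a constant $C$, such that the following holds for all small $\theta>0$. Suppose that an index window has duration at most $1/2$, and that in it all steps and all sums $|\sum_{i=k}^{l-1}\gamma_i\xi_i|$ are at most $\theta^a$. Then $\mathcal E\le C\theta$ on this window.*

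*Proof.* Definable families have finite VC dimension [10, Chapter 5]. For bounded VC-subgraph classes, the uniform error of an $N$-sample mean is $O(N^{-1/2})$ in expectation [20]; compare [19]. So there are $N\le\theta^{-3}$ points of $\Xi$ such that the corresponding functions $\varphi_i,g_i$ satisfy
$$\sup_{\mathcal X}\Big|\bar g-\frac1N\sum_ig_i\Big|\le\theta.$$

Define the scales and the integer $a$ by
$$\varepsilon_j=\theta^{1+(3d+1)j},\qquad r_d=1,\qquad r_{j-1}=\varepsilon_jr_j,\qquad\theta^a=\theta r_0.$$
Put
$$\mathcal K(x,r)=\{g_i(y)-g_i(y'):\ i\le N,\ y,y'\in\mathcal X\cap\bar B(x,r)\}.$$
Call $x$ *$j$-flat* if $\mathcal K(x,r_j)$ lies within $\varepsilon_j$ of a $j$-dimensional linear subspace. Every point is $d$-flat. It therefore suffices to prove the following by induction on $j$, for indices in the window.

> *Claim.* If $x_k$ is $j$-flat and $0<t_l-t_k\le r_j/2$, then $\mathcal E(k,l)\le C_j\theta r_j$.

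Let $V$ be the subspace for $x_k$, and let $\Pi$ be the orthogonal projection onto it. Consider a subinterval $[k',l']$, with duration $T$ and displacement $\Delta x$. Then $|\Delta x|\le T$.

Let $v$ be the mean of $\bar g$ on the segment from $x_{k'}$ to $x_{l'}$. Let $v'$ be its weighted mean on $x_{k'},\dots,x_{l'-1}$. Then $\mathcal E(k',l')\le\langle v-v',\Delta x\rangle+\theta^a$. The vector $v-v'$ has norm at most $2$ and lies within $\varepsilon_j+2\theta$ of $V$. Hence
$$\mathcal E(k',l')\le2|\Pi\Delta x|+3\theta T+\theta^a.\tag{18}$$
This proves the claim for $j=0$.

*Covering the nonflat points.* Let $j\ge1$, and suppose $z\in\mathcal X\cap\bar B(x_k,r_j/2)$ is not $(j-1)$-flat. Choose $w_1,\dots,w_j\in\mathcal K(z,r_{j-1})$ whose $j$-volume is at least half the supremum. Then each $w_b$ is at distance at least $\varepsilon_{j-1}/2$ from the span of the others.

For $I=(i_1,\dots,i_j)$, let $E_I$ be the set of $z\in\mathcal X\cap\bar B(x_k,r_j/2)$ that admit vectors with this distance property, of the form
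$$w_b=g_{i_b}(y_b)-g_{i_b}(y_b'),\qquad y_b,y_b'\in\mathcal X\cap\bar B(z,r_{j-1}).$$
The sets $E_I$ belong to one definable family, independent of $N$ and $\theta$. So they have at most $CN^d\le C\theta^{-3d}$ connected components in total.

By definable triviality, two points $z,z'$ of one component are joined in it by a path $c$ from a fixed definable family. By (V), its length is at most $Cr_j$. Choose $y_b,y_b'$ along $c$, definably in all parameters. Almost everywhere,
$$\langle w_b,\dot c\rangle=\tfrac d{ds}\big[\varphi_{i_b}(y_b)-\varphi_{i_b}(y_b')\big]+\langle g_{i_b}(y_b),\dot c-\dot y_b\rangle-\langle g_{i_b}(y_b'),\dot c-\dot y_b'\rangle.$$
The three differentiated functions are bounded by $2r_{j-1}$. So (V) gives $\int|\langle w_b,\dot c\rangle|\le Cr_{j-1}$.

Each $w_b$ lies within $\varepsilon_j$ of $V$. For small $\theta$, the $\Pi w_b$ therefore form a basis of $V$ in which unit vectors have coefficients at most $4/\varepsilon_{j-1}$ in absolute value. Thus
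$$|\Pi\dot c|\le\frac4{\varepsilon_{j-1}}\sum_b\big(|\langle w_b,\dot c\rangle|+\varepsilon_j|\dot c|\big).$$
Integrating gives
$$|\Pi(z-z')|\le C\theta^{3d+1}r_j.\tag{19}$$

*Cutting the interval.* Move from $k$ to $l$ by the following rules, stopping at $l$.

- If the current iterate is $(j-1)$-flat, advance as far as possible within time $r_{j-1}/2$.
- Otherwise it lies in one of the components. Advance to the last visit to that component, and then take one more step.

There are at most $2r_j/r_{j-1}+1$ moves of the first kind. By induction, each contributes at most $C_{j-1}\theta r_{j-1}$ to $\mathcal E$.

No component is used twice, and a single step has $\mathcal E\le2\theta^a$. By (18) and (19), the moves of the second kind contribute at most
$$C\theta^{-3d}\big(\theta^{3d+1}r_j+\theta^a\big)+3\theta r_j\le C'\theta r_j.$$
Subadditivity proves the claim. ∎

Now put $q_d=1+1/(4a)$ and use the blocks of Section 6. By (A) and Borel–Cantelli, almost surely for large $n$, all noise sums over windows of duration at most $1/2$ in block $n$ are at most $2^{-n/3}$. Lemma 11 therefore applies with $\theta=2^{-n/(3a)}$.

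Every subinterval of block $n$ splits into at most $4T_n+1$ such windows. On it,
$$\mathcal E\le C(T_n+1)2^{-n/(3a)}=O(2^{-n/(12a)}).$$
These bounds are summable in $n$. The noise series converges almost surely because $\sum\gamma_k^2<\infty$. Lemma 9 completes the proof of Theorem 4. ∎
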